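\documentclass[12pt,a4paper]{amsart}
\usepackage[textwidth=410pt,centering]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}

\title[Conjugate algebraic integers in an interval of length $4$]{The degrees of algebraic integers with all conjugates in an interval of length $4$}
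\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every real interval of length $4$, we show that the degrees of the algebraic integers having all their conjugates in the interval form a set of logarithmic density zero. With a theorem of Ennola, this proves that an interval contains complete sets of conjugates of every large degree if and only if its length exceeds $4$. The proof confronts the Gauss congruences with a large sieve inequality, which holds because the interval has transfinite diameter one.
\end{abstract}

\maketitle

\section{Introduction}

Let $I\subset\RR$ be a compact interval. Denote by $\cP(I)$ the set of monic irreducible polynomials in $\ZZ[X]$ whose roots all lie in $I$, and put
\[
 \cD(I)=\{\deg P \colon P\in\cP(I)\}.
\]
A set of positive integers has \emph{logarithmic density zero} if the sum of the reciprocals of its elements up to $N$ is $o(\log N)$.

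Our main result says that $\cD(I)$ is such a set whenever $I$ has the critical length~$4$.

\begin{thm}\label{thm:main}
Let $a\in\RR$ and $I=[a-2,a+2]$. For all $N\ge16$ we have
\begin{equation}\label{eqn:main1}
 \sum_{n\in\cD(I),\ n\le N}\frac1n\ll_a(\log N)^{1/2}(\log\log N)^3.
\end{equation}
If $a$ is algebraic and $a\notin\ZZ$, then
\begin{equation}\label{eqn:main2}
 \sum_{n\in\cD(I),\ n\le N}\frac1n\ll_a(\log\log N)^4.
\end{equation}
\end{thm}

The hypothesis $a\notin\ZZ$ is necessary for~\eqref{eqn:main2}. Indeed, for $a\in\ZZ$ a theorem of Kronecker~\cite{Kro57} gives
\begin{equation}\label{eqn:kronecker}
 \cD(I)=\{\varphi(m)/2\colon m\ge3\},
\end{equation}
where $\varphi$ is Euler's function. By the work of Maier and Pomerance~\cite{MP88} on the values of $\varphi$, the sum then grows faster than every power of $\log\log N$.

\subsection{Context}

Schur~\cite{Sch18} showed that $\cP(I)$ is finite if $I$ has length less than $4$. Fekete~\cite{Fek23} extended this to all compact sets of transfinite diameter less than one. In the other direction, Robinson~\cite{Rob62} proved that $\cP(I)$ is infinite if $I$ has length greater than $4$. He conjectured the following stronger statement, which was proved by Ennola.

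\begin{thm}[{\cite{Enn75}}]\label{thm:ennola}
If $I$ has length greater than $4$, then $\cD(I)$ contains every sufficiently large integer.
\end{thm}

These results leave out the intervals of length exactly $4$. Those with integral endpoints are covered by~\eqref{eqn:kronecker}, and the others have been an open problem since~\cite{Rob62}. It is known that the roots of polynomials of large degree in $\cP(I)$ must equidistribute; see Pritsker~\cite{Pri11}. There are also computations in small degree, for instance in~\cite{Rob64,CDS10}. As far as we know, there was no $a\notin\ZZ$ for which $\cD([a-2,a+2])$ was known to omit infinitely many integers.

Theorem~\ref{thm:main} settles the boundary case of the Robinson--Ennola theorem for all intervals at once.

\begin{corollary}\label{cor:dichotomy}
Let $I$ be a compact interval. Then $\cD(I)$ contains every sufficiently large integer if and only if $I$ has length greater than $4$. In all other cases $\cD(I)$ has logarithmic density zero.
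\end{corollary}

We do not decide whether $\cP(I)$ can be infinite when $I$ has length $4$ and nonintegral endpoints. That part of Robinson's problem remains open. Along the way we do obtain the following count. The interval $[-2,2]$ shows that it is optimal up to the logarithm.

\begin{prop}\label{prop:count}
If $I$ has length $4$, then $\cP(I)$ contains $O(n\log 2n)$ polynomials of degree at most $n$. The implied constant is absolute.
\end{prop}

\subsection{Motivation}

Critical intervals with nonintegral endpoints arise from abelian varieties over finite fields. Let $p$ be a prime. An abelian variety of dimension $g$ in characteristic $p$ has at most $p^g$ points killed by $p$. Over $\FF_{p^2}$, asking for $p^g$ such points to be rational leads to the interval with midpoint $-1/p$.

\begin{corollary}\label{cor:abelian}
Let $\mathcal G_p$ be the set of $g\ge1$ for which some simple abelian variety $A$ of dimension $g$ over $\FF_{p^2}$ satisfies $\#A(\FF_{p^2})[p]=p^g$. Then for all $N\ge16$
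\[
 \sum_{g\in\mathcal G_p,\ g\le N}\frac1g\ll_p(\log\log N)^4.
\]
\end{corollary}

\subsection{Method}

We play congruences between power sums against an estimate from potential theory. This combination is the one behind Dimitrov's proof of the Schinzel--Zassenhaus Conjecture~\cite{Dim19}.

Let $P\in\cP(I)$ have roots $a+2\cos\theta_1,\dots,a+2\cos\theta_n$, and put $s_j(P)=\sum_k2\cos j\theta_k$. It is well known that these sums can be bounded through a regularized energy and the integrality of the discriminant; see Bilu~\cite{Bil97}, Favre--Rivera-Letelier~\cite{FRL06} and Pritsker~\cite{Pri11}. We apply this argument to many polynomials simultaneously. Since resultants are integers, the polynomials behave like vectors at pairwise obtuse angles. As in Rankin's bound~\cite{Ran55}, few such vectors can point in a given direction. The outcome is that $s_j(P)$ has size $O(\sqrt j)$ on average over any set of degrees of positive logarithmic density.

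On the other hand, the Gauss congruences determine $s_j(P)$ modulo $j\ZZ$ in terms of $a$, $n$ and $s_1(P),\dots,s_{j-1}(P)$. As $\sqrt j$ is much smaller than $j$, this restricts $n$. We detect the restriction with a Gaussian sum over a lattice, a tool familiar from the work of Banaszczyk~\cite{Ban93}. The mean of this sum over $n$ is governed by the integral relations among certain polynomials in $a$. A resultant argument going back to Gel'fond~\cite{Gel60} replaces $a$ by a nearby algebraic number $b$. We then show that relations are scarce, using either the denominator of $b$ or a conjugate of $b$ far from $a$.

\subsection*{Outline}

Section~\ref{sec:sums} contains the large sieve inequality and the proof of Proposition~\ref{prop:count}. In Section~\ref{sec:congruences} we turn the congruences into a lower bound for a theta series. Section~\ref{sec:relations} treats the relations. Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}.

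\section{Properties of the Chebyshev polynomials and of the power sums}\label{sec:sums}

From now on $a\in\RR$ and $I=[a-2,a+2]$.

\subsection{The Chebyshev polynomials}

For $j\ge1$, let $T_j\in\ZZ[X]$ be the monic polynomial of degree $j$ with $T_j(\zeta+\zeta^{-1})=\zeta^j+\zeta^{-j}$.

\begin{lemma}\label{lemma:chebyshev}
Let $x=\zeta+\zeta^{-1}\in\CC$ with $\rho=|\zeta|\ge1$, and let $d$ be the distance from $x$ to $[-2,2]$. Then
\[
 |T_j(x)|\le2\rho^j,\qquad \rho\le1+|x|,\qquad (\log\rho)^2\le d\le2(\rho-1).
\]
\end{lemma}
\begin{proof}
The first two bounds follow from the triangle inequality. For $\phi\in\RR$,
\[
 |x-2\cos\phi|=\frac{|\zeta-e^{i\phi}|\,|\zeta-e^{-i\phi}|}{\rho}\ge\frac{(\rho-1)^2}{\rho}\ge(\log\rho)^2.
\]
For $\phi=\arg\zeta$ the left-hand side is at most $(\rho-1)+(1-\rho^{-1})\le2(\rho-1)$.
\end{proof}

For $\varepsilon>0$ and $x,y\in I$, define
\[
 K_\varepsilon(x,y)=\frac12\sum_{j\ge1}\frac{e^{-j\varepsilon}}{j}\,T_j(x-a)\,T_j(y-a).
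\]

\begin{lemma}\label{lemma:kernel}
We have $K_\varepsilon(x,y)\le\varepsilon-\log\max\{|x-y|,\varepsilon^2\}$.
\end{lemma}
\begin{proof}
Write $x=a+2\cos\theta$, $y=a+2\cos\phi$ and $r=e^{-\varepsilon}$. Summing the series gives
\[
 K_\varepsilon(x,y)=-\log|1-re^{i(\theta-\phi)}|-\log|1-re^{i(\theta+\phi)}|.
\]
For real $\tau$ we have
\[
 |1-re^{i\tau}|^2=4r\bigl(\sinh^2(\varepsilon/2)+\sin^2(\tau/2)\bigr)\ge r\max\{\varepsilon,2|\sin(\tau/2)|\}^2.
\]
It remains to note that $|x-y|=4\,|\sin\frac{\theta-\phi}2\sin\frac{\theta+\phi}2|$.
\end{proof}

\subsection{The power sums}

For $P\in\cP(I)$ and $j\ge1$, the sums of the introduction are
\[
 s_j(P)=\sum_{P(\alpha)=0}T_j(\alpha-a)\in\RR.
\]

\begin{prop}\label{prop:sieve}
Let $\cF\subseteq\cP(I)$ be finite and let $M\ge\sum_{P\in\cF}\deg P$. For $1\le j\le M$ we have
\[
 \sum_{P\in\cF}\frac{s_j(P)^2}{\deg P}\le4e\,j\,(1+2\log M).
\]
\end{prop}
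\begin{proof}
Let $w_P\ge0$ for $P\in\cF$. Put $S=\sum_Pw_P^2\deg P$ and $\varepsilon=1/M$. We have
\[
 \frac12\sum_{k\ge1}\frac{e^{-k\varepsilon}}k\Bigl(\sum_Pw_Ps_k(P)\Bigr)^2
 =\sum_{P,Q}w_Pw_Q\sum_{\substack{P(\alpha)=0\\Q(\beta)=0}}K_\varepsilon(\alpha,\beta).
\]
By Lemma~\ref{lemma:kernel}, the right-hand side is at most
\begin{multline*}
 \varepsilon\Bigl(\sum_Pw_P\deg P\Bigr)^2+2S\log M\\
 -\sum_Pw_P^2\log|\disc P|-\sum_{P\ne Q}w_Pw_Q\log|\Res(P,Q)|.
\end{multline*}
The discriminants and resultants are nonzero integers and the weights are nonnegative, so the last two sums can be dropped. By the Cauchy--Schwarz inequality the first term is at most $\varepsilon MS=S$. Keeping only $k=j$ on the left-hand side, we obtain
\[
 \Bigl(\sum_Pw_Ps_j(P)\Bigr)^2\le2e\,j\,(1+2\log M)\,S.
\]
Now fix a sign and take $w_P=\max\{\pm s_j(P),0\}/\deg P$. The left-hand side becomes $S^2$, so $S\le2ej(1+2\log M)$. The two values of $S$ add up to the sum in the statement.
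\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
The polynomials in question have bounded coefficients, so their number $k$ is finite. We may assume $k\ge1$. Let $P$ be one of them, with roots $a+2\cos\theta_1,\dots,a+2\cos\theta_d$.

The Fej\'er kernel $\sum_{|j|<4n}(1-\frac{|j|}{4n})e^{ij\tau}$ is nonnegative and equals $4n$ at $\tau=0$. Sum it over all differences of two of the $2d$ numbers $\pm\theta_1,\dots,\pm\theta_d$. This gives $4d^2+2\sum_{j=1}^{4n-1}s_j(P)^2\ge8dn$, and hence
\[
 \sum_{j=1}^{4n-1}\frac{s_j(P)^2}{d}\ge4n-2d\ge2n.
\]
We sum over $P$ and apply Proposition~\ref{prop:sieve} with $M=4kn$. The result is $k\le16en(1+2\log4kn)$, which implies $k\ll n\log2n$.
\end{proof}

\section{The Gauss congruences and the theta series}\label{sec:congruences}

In Sections~\ref{sec:congruences} to~\ref{sec:proof}, $J$ denotes an integer that is sufficiently large in terms of $a$. We put $t=2\log J$ and $\ee(x)=e^{2\pi ix}$. We write $|\cdot|$ for the Euclidean norm on $\RR^J$ and $\|x\|$ for the distance from $x\in\RR$ to $\ZZ$.

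\subsection{Congruences}

Let $\mu$ be the M\"obius function and define
\[
 W_j(X)=\frac1j\sum_{d\mid j}\mu(j/d)X^d,\qquad \cL=\ZZ W_1\oplus\dots\oplus\ZZ W_J.
\]
The next lemma is the classical Gauss congruence; see~\cite{Smy86}.

\begin{lemma}\label{lemma:gauss}
If $P\in\cP(I)$ and $f\in\cL$, then $\sum_{P(\alpha)=0}f(\alpha)\in\ZZ$.
\end{lemma}
\begin{proof}
Every series in $1+z\ZZ[\![z]\!]$ can be written as $\prod_{j\ge1}(1-z^j)^{b_j}$ with $b_j\in\ZZ$, by choosing the exponents one after the other. Do this for $\prod_\alpha(1-\alpha z)$. Logarithmic differentiation gives $\sum_\alpha\alpha^j=\sum_{d\mid j}db_d$. By M\"obius inversion, $\sum_\alpha W_j(\alpha)=b_j$.
\end{proof}

For a polynomial $f$, define its \emph{average} by
\[
 \overline f(Y)=\frac1{2\pi}\int_0^{2\pi}f(Y+2\cos\theta)\,d\theta.
\]
The average of $X^d$ is $\sum_k\binom d{2k}\binom{2k}kY^{d-2k}$. Thus averaging preserves the degree, the leading coefficient, and the integrality of the coefficients.

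Since $\overline{T_j}(0)=0$, every $f\in\cL$ has a unique expansion
\begin{equation}\label{eqn:expansion}
 f(X)=\overline f(a)+\sum_{j=1}^J\frac{\xi_j(f)}j\,T_j(X-a),\qquad \xi(f)=(\xi_1(f),\dots,\xi_J(f))\in\RR^J.
\end{equation}
Comparing leading coefficients shows that $\xi_j(W_j)=1$ and that $\xi_k(W_j)=0$ for $k>j$. Hence $\xi$ is injective and $\Lambda=\xi(\cL)$ is a lattice of covolume one.

\subsection{Theta series}

For $f\in\cL$ put
\[
 \omega(f)=t^{-J/2}e^{-\pi|\xi(f)|^2/t},
\]
and for $\mathcal S\subseteq\cL$ put $\omega(\mathcal S)=\sum_{f\in\mathcal S}\omega(f)$. For $n\in\ZZ$, define
\[
 \Theta(n)=\sum_{f\in\cL}\omega(f)\,\ee\bigl(n\overline f(a)\bigr).
\]
Finally, for $P\in\cP(I)$ put $c(P)=(s_j(P)/j)_{1\le j\le J}\in\RR^J$.

\begin{prop}\label{prop:theta}
We have $\Theta(n)>0$ for all $n\in\ZZ$. If $P\in\cP(I)$ has degree $n$, then $\Theta(n)\ge e^{-\pi t|c(P)|^2}$.
\end{prop}
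\begin{proof}
There is $w\in\RR^J$ such that $\overline f(a)=\xi(f)\cdot w$ for all $f\in\cL$. Let $\Lambda^*$ be the dual lattice. Since $\Lambda$ has covolume one, Poisson summation gives
\[
 \Theta(n)=\sum_{\lambda\in\Lambda^*}e^{-\pi t|nw-\lambda|^2}>0.
\]
Now sum~\eqref{eqn:expansion} over the roots of $P$. By Lemma~\ref{lemma:gauss}, $\xi(f)\cdot(nw+c(P))\in\ZZ$ for all $f\in\cL$. So $\lambda=nw+c(P)$ lies in $\Lambda^*$, and its term gives the lower bound.
\end{proof}

We also need upper bounds for $\omega$. Let $\cR\subseteq\cL$ be a subgroup. For each $j$ such that $\cR$ has an element of degree $j$, choose such an element $f_j$ with $\xi_j(f_j)$ positive and minimal. The $f_j$ form a basis of $\cR$. Let $\eta_j$ be the component of $\xi(f_j)$ orthogonal to the $\xi(f_k)$ with $k<j$, and put $q_j(\cR)=|\eta_j|$. For the remaining $j\le J$ put $q_j(\cR)=\infty$.

The $j$th coordinate of $\eta_j$ is the positive integer $\xi_j(f_j)$, and its later coordinates vanish. In particular,
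\begin{equation}\label{eqn:pivot}
 q_j(\cR)\ge\xi_j(f_j)\ge1.
\end{equation}

\begin{lemma}\label{lemma:mass}
The following statements hold.
\begin{enumerate}
\item[(i.)] Let $1\le\kappa\le2$. If $q_j(\cR)\ge\kappa$ for at least $m$ indices $j$, then $\omega(\cR)\le e^3\kappa^{-m}$. In particular, $\omega(\cL)\le e^3$.
\item[(ii.)] We have $\omega(\{f\in\cL\colon|\xi(f)|>J\})\le e^{-J}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\vartheta(s)=\sum_{k\in\ZZ}e^{-\pi sk^2}$ and $\vartheta(\infty)=1$. Poisson summation gives $\vartheta(s)=s^{-1/2}\vartheta(1/s)$ and $\sum_ke^{-\pi s(k+y)^2}\le\vartheta(s)$ for all real $y$.

If $f=\sum_jk_jf_j\in\cR$, then $|\xi(f)|^2=\sum_jq_j(\cR)^2(k_j+y_j)^2$, where $y_j$ depends only on the $k_l$ with $l>j$. Summing over the $k_j$ in increasing order of $j$ yields
\begin{equation}\label{eqn:product}
 \sum_{f\in\cR}e^{-\pi|\xi(f)|^2/s}\le\prod_{j=1}^J\vartheta\bigl(q_j(\cR)^2/s\bigr)\qquad(s>0).
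\end{equation}
The function $\psi(q)=t^{-1/2}\vartheta(q^2/t)$ is nonincreasing on $[1,\infty]$. For $1\le q\le2$,
\[
 \psi(q)=q^{-1}\vartheta(t/q^2)\le q^{-1}(1+3e^{-\pi t/4})\le q^{-1}(1+3/J).
\]
Thus~\eqref{eqn:pivot} and~\eqref{eqn:product} give $\omega(\cR)\le\kappa^{-m}(1+3/J)^J$. This proves (i.).

For (ii.), apply~\eqref{eqn:product} with $\cR=\cL$ and $s=2t$. The quantity to be bounded is at most
\[
 e^{-\pi J^2/(2t)}\,t^{-J/2}\,\vartheta\bigl(1/(2t)\bigr)^J=e^{-\pi J^2/(2t)}\,2^{J/2}\,\vartheta(2t)^J.
\]
This is less than $e^{-J}$ because $J$ is large.
\end{proof}

\section{Exact and approximate relations}\label{sec:relations}

For an algebraic number $b\in\CC$, consider the group of \emph{relations}
\[
 \cR_b=\{f\in\cL\colon\overline f(b)\in\ZZ\}.
\]

\subsection{Exact relations}

Our goal here is the following bound. Set $c_0=1/12800$.

\begin{prop}\label{prop:exact}
Let $b\notin\ZZ$ be algebraic with $|b-a|\le J^{-2}$. Then
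\[
 \omega(\cR_b)\le e^3\exp(-c_0J/\log J).
\]
\end{prop}

We first estimate the averages of the Chebyshev polynomials. Write $\ell(F)$ for the sum of the absolute values of the coefficients of a polynomial $F$.

\begin{lemma}\label{lemma:growth}
Let $\delta\in\CC$ with $|\delta|\ge1/4$, and put $\Delta=4+|\delta|$. Let $\gamma_0=1$, let $\gamma_j=\overline{T_j}(\delta)$ for $j\ge1$, and let $U_j=\max_{0\le k\le j}|\gamma_k|$. Then
\begin{enumerate}
\item[(i.)] $U_j\le\Delta^4U_{j-1}$ for all $j\ge1$;
\item[(ii.)] $U_J\ge\Delta^{J/30}$ as soon as $J$ exceeds an absolute constant.
\end{enumerate}
\end{lemma}
\begin{proof}
For small $z$ we have $1+\sum_{j\ge1}T_j(x)z^j=(1-z^2)/(1-xz+z^2)$. Put $x=\delta+2\cos\theta$ and average over $\theta$. We find that $G(z)=\sum_{j\ge0}\gamma_jz^j$ satisfies
\begin{equation}\label{eqn:algebraic}
 DG^2=(1-z^2)^2,
\end{equation}
where
\[
 D=(1-\delta z+z^2)^2-4z^2=\bigl(1-(\delta+2)z+z^2\bigr)\bigl(1-(\delta-2)z+z^2\bigr).
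\]
Note that $\ell(D)\le\Delta^2$.

Differentiating~\eqref{eqn:algebraic} logarithmically gives $2F_1G'+F_2G=0$ with $F_1=(1-z^2)D$ and $F_2=(1-z^2)D'+4zD$. Here $F_1(0)=1$, $\ell(F_1)\le2\Delta^2$ and $\ell(F_2)\le12\Delta^2$. The coefficient of $z^{j-1}$ in this equation shows that
\[
 2j|\gamma_j|\le(4j\Delta^2+12\Delta^2)U_{j-1}.
\]
So $|\gamma_j|\le8\Delta^2U_{j-1}$, which proves (i.).

One of the numbers $\delta\pm2$ is at distance $|\delta|$ from $[-2,2]$. Write it as $\zeta+\zeta^{-1}$ with $|\zeta|\ge1$. By Lemma~\ref{lemma:chebyshev},
\[
 |\zeta|\ge1+|\delta|/2\ge\max\{9/8,\ \Delta^{1/13}\}.
\]
Thus $z_0=1/\zeta$ is a root of $D$ with $|1-z_0^2|\ge1/5$.

Let $G_J=\sum_{j\le J}\gamma_jz^j$, where $J\ge4$. By~\eqref{eqn:algebraic}, the polynomial $DG_J^2-(1-z^2)^2$ consists of the terms of $DG_J^2$ of degree greater than $J$. Evaluating it at $z_0$ gives
\[
 \frac1{25}\le\ell(DG_J^2)\,|z_0|^J\le\Delta^2(J+1)^2U_J^2\,\Delta^{-J/13}.
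\]
As $\Delta\ge4$, this implies (ii.).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exact}]
Write $q_j=q_j(\cR_b)$ and $\kappa=e^{1/80}$. By Lemma~\ref{lemma:mass}.(i.), it suffices to find at least $J/(160\log J)$ indices $j$ with $q_j\ge\kappa$. There are two cases.

\textsc{Case 1}: Every conjugate of $b$ is within $1/4$ of $a$. Normalize the absolute values $|\cdot|_v$ of $\QQ(b)$ so that the product formula holds and $\sum_{v\mid\infty}\log|2|_v=\log2$. Let $S$ be the set of finite places with $|b|_v>1$, and put $h=\sum_{v\in S}\log|b|_v$.

Let $m$ be an integer nearest to $a$. Then $b-m\ne0$, and all its conjugates have modulus at most $3/4$. At a finite place, $|b-m|_v\le\max\{1,|b|_v\}$. The product formula therefore gives
\[
 h\ge\sum_{v\nmid\infty}\log|b-m|_v\ge\log(4/3).
\]

Put $\beta_0=1$ and $\beta_j=\overline{W_j}(b)$ for $j\ge1$. The polynomial $j\overline{W_j}$ is monic of degree $j$ with integer coefficients. Hence $|\beta_j|_v=|b|_v^j/|j|_v\ge|b|_v^j$ for $v\in S$. It follows that the numbers
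\[
 H_j=\sum_{v\in S}\max_{0\le k\le j}\log|\beta_k|_v
\]
satisfy
\[
 H_0=0,\qquad H_J\ge Jh,\qquad 0\le H_j-H_{j-1}\le h+\log j.
\]
So $H_j>H_{j-1}$ for at least $Jh/(h+\log J)\ge J/(160\log J)$ indices $j\le J$.

For such an index, there is $v\in S$ with $|\beta_j|_v>|\beta_k|_v$ for all $k<j$. By the ultrametric inequality, $\beta_j\notin\ZZ\beta_0+\dots+\ZZ\beta_{j-1}$. In other words, $\cR_b$ has no element $f$ of degree $j$ with $\xi_j(f)=1$. By~\eqref{eqn:pivot}, $q_j\ge2$.

\textsc{Case 2}: Some conjugate $b'$ of $b$ satisfies $|b'-a|>1/4$. We use the notation of Lemma~\ref{lemma:growth} with $\delta=b'-a$. For $1\le j\le J$, put
\[
 u_j=\frac{\overline{T_j}(b'-a)-\overline{T_j}(b-a)}j,\qquad V_j=\bigl(|u_1|^2+\dots+|u_j|^2\bigr)^{1/2}.
\]
Since $u_1=b'-b$, we have $1/5\le V_1\le\Delta$.

If $f\in\cR_b$, then $\overline f(b')=\overline f(b)$ because $\overline f$ has rational coefficients. Averaging~\eqref{eqn:expansion} turns this into $\sum_k\xi_k(f)u_k=0$. The vectors $\eta_j$ are real linear combinations of such $\xi(f)$, so they satisfy the same equation.

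Let $j\ge2$ with $q_j<\infty$, and write $\eta_j=(y_1,\dots,y_j,0,\dots,0)$. As $y_j\ge1$, the Cauchy--Schwarz inequality gives $|u_j|^2\le(y_1^2+\dots+y_{j-1}^2)V_{j-1}^2$. Hence $q_j^2\ge1+|u_j|^2/V_{j-1}^2$, that is,
\begin{equation}\label{eqn:ratio}
 q_j\ge V_j/V_{j-1}\qquad(2\le j\le J).
\end{equation}
This is also true if $q_j=\infty$.

We next compare $V_j$ with $U_j$. The points $b-a+2\cos\theta$ are within $J^{-2}$ of $[-2,2]$. By Lemma~\ref{lemma:chebyshev}, $|\overline{T_j}(b-a)|\le2e<6$ for $j\le J$. Thus $|ju_j-\gamma_j|\le6$. Since $U_j\ge1$ and $V_j\ge1/5$, we get
\[
 V_j\le7U_j\Bigl(\sum_{k\ge1}k^{-2}\Bigr)^{1/2}\le9U_j,\qquad U_j\le JV_j+6\le(J+30)V_j.
\]
For large $J$, Lemma~\ref{lemma:growth} now gives
\[
 \sum_{j=2}^J\log\frac{V_j}{V_{j-1}}\ge\log\frac{\Delta^{J/30}}{(J+30)\Delta}\ge\frac J{40}\log\Delta
\]
and
\[
 \log\frac{V_j}{V_{j-1}}\le\log\bigl(9(J+30)\Delta^4\bigr)\le2\log J\log\Delta.
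\]
The indices with $V_j/V_{j-1}<\kappa$ contribute at most $J/80\le(J/80)\log\Delta$ to the sum. So there are at least $J/(160\log J)$ other indices, and~\eqref{eqn:ratio} completes the proof.
\end{proof}

\subsection{Approximate relations}

Let $A_0\ge3$ be a constant depending only on $a$, to be chosen below. Put
\[
 \varepsilon_J=\begin{cases}e^{-A_0J}&\text{if $a$ is algebraic},\\ e^{-A_0J^2}&\text{if $a$ is transcendental},\end{cases}
\]
and define
\[
 \cN=\{f\in\cL\colon|\xi(f)|\le J,\ \|\overline f(a)\|\le\varepsilon_J\}.
\]

\begin{prop}\label{prop:approximate}
Suppose that $a\notin\ZZ$. If $A_0$ is large enough, then for all large $J$
\[
 \omega(\cN)\le e^3\exp(-c_0J/\log J).
\]
\end{prop}
\begin{proof}
If $\cN=\{0\}$, then $\omega(\cN)=t^{-J/2}$ and we are done. Otherwise, we show that $\cN\subseteq\cR_b$ for some $b$ as in Proposition~\ref{prop:exact}. The constants $A_1,A_2,A_3\ge1$ below depend only on $a$, and not on $A_0$.

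Let $L=\operatorname{lcm}(1,\dots,J)\le4^J$. For nonzero $f\in\cN$, let $k_f$ be the integer nearest to $\overline f(a)$, and put $R_f=L(\overline f-k_f)$. This is a nonconstant integer polynomial of degree at most $J$ with
\begin{equation}\label{eqn:small}
 |R_f(a)|\le4^J\varepsilon_J.
\end{equation}
By~\eqref{eqn:expansion} and Lemma~\ref{lemma:chebyshev}, $|\overline f(Y)-\overline f(a)|\le2J^2(|a|+4)^J$ for $|Y|=1$. Therefore
\begin{equation}\label{eqn:height}
 \max_{|Y|=1}|R_f(Y)|\le e^{A_1J}.
\end{equation}
The same bound then holds for the Mahler measure $\mathrm M(R_f)$ and for the Euclidean norm $|R_f|$ of the coefficient vector.

Suppose that $a$ is algebraic. By~\eqref{eqn:height} and Liouville's inequality, either $R_f(a)=0$ or $|R_f(a)|\ge e^{-A_2J}$. If $A_0>A_2+\log4$, then~\eqref{eqn:small} excludes the second possibility. So $\cN\subseteq\cR_a$.

Suppose now that $a$ is transcendental. For a nonconstant $Q\in\ZZ[Y]$, put $\sigma(Q)=\deg Q+\log\mathrm M(Q)\ge1$. Fix a nonzero $f_*\in\cN$ and write $R_{f_*}$ as an integer times a product of nonconstant irreducible $Q_k\in\ZZ[Y]$. By~\eqref{eqn:small} and~\eqref{eqn:height},
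\[
 \sum_k\log|Q_k(a)|\le-A_0J^2/2,\qquad\sum_k\sigma(Q_k)\le2A_1J.
\]
Put $B=A_0/(4A_1)$. Then one of the factors, say $Q$, satisfies $\log|Q(a)|\le-BJ\sigma(Q)$. Since $\sigma(Q)\le2A_1J$, it follows from~\eqref{eqn:small} that
\begin{equation}\label{eqn:both}
 \max\{|Q(a)|,|R_f(a)|\}\le e^{-BJ\sigma(Q)}
\end{equation}
for every nonzero $f\in\cN$.

Assume that $Q$ does not divide $R_f$, so that their resultant is a nonzero integer. The rows of the Sylvester matrix are the coefficient vectors of polynomials $Y^kQ$ and $Y^kR_f$ with $k<J$. A column operation replaces the constant coefficient in each row by the value at $a$. Expanding along this column and using Hadamard's inequality, we obtain
\[
 1\le2J\max\{1,|a|\}^J\,|Q|^J\,|R_f|^{\deg Q}\max\{|Q(a)|,|R_f(a)|\}.
\]
Now $|Q|\le2^{\deg Q}\mathrm M(Q)\le e^{\sigma(Q)}$. With~\eqref{eqn:height}, this shows that the last maximum is at least $e^{-A_3J\sigma(Q)}$. We choose $A_0>4A_1A_3$, so that $B>A_3$. This contradicts~\eqref{eqn:both}.

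Hence $Q$ divides every $R_f$, and $\cN\subseteq\cR_b$ for each root $b$ of $Q$. Take the root nearest to $a$. Then $|a-b|^{\deg Q}\le|Q(a)|$, so $|a-b|\le e^{-J}$ by~\eqref{eqn:both}. For large $J$ this is smaller than both $J^{-2}$ and $\|a\|$. In particular $b\notin\ZZ$, and Proposition~\ref{prop:exact} applies.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Degrees in a range}

We begin with the mean value of the theta series.

\begin{lemma}\label{lemma:mean}
Suppose that $a\notin\ZZ$, and let $N\ge e^J/\varepsilon_J$ be an integer. Then
\[
 \sum_{N<n\le N^2}\frac{\Theta(n)}n\ll\exp(-c_0J/\log J)\log N.
\]
\end{lemma}
\begin{proof}
The sum equals $\sum_{f\in\cL}\omega(f)E(f)$, where
\[
 E(f)=\sum_{N<n\le N^2}\frac{\ee(n\overline f(a))}n.
\]
We always have $|E(f)|\le\log N$. This suffices for $f\in\cN$ by Proposition~\ref{prop:approximate}, and for $|\xi(f)|>J$ by Lemma~\ref{lemma:mass}.(ii.). Every other $f$ has $\|\overline f(a)\|>\varepsilon_J$. Partial summation then gives $|E(f)|\le1/(N\varepsilon_J)\le e^{-J}$. These terms contribute at most $e^{-J}\omega(\cL)\le e^{3-J}$.
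\end{proof}

\begin{prop}\label{prop:range}
Suppose that $a\notin\ZZ$, and let $N\ge e^J/\varepsilon_J$ be an integer. Then
\[
 \sum_{n\in\cD(I),\ N<n\le N^2}\frac1n\ll\frac{(\log J)^3}J\,\log N.
\]
\end{prop}
\begin{proof}
For each $n$ in the sum, choose $P_n\in\cP(I)$ of degree $n$. The degrees add up to at most $N^4$, and $J\le N^4$. By Proposition~\ref{prop:sieve},
\begin{equation}\label{eqn:variance}
 \sum_n\frac{|c(P_n)|^2}n\le4e(1+8\log N)\sum_{j=1}^J\frac1j\ll\log J\log N.
\end{equation}
Put
\[
 Z=\frac{c_0J}{2\pi t\log J}=\frac{c_0J}{4\pi(\log J)^2}.
\]
By~\eqref{eqn:variance}, the degrees with $|c(P_n)|^2>Z$ contribute $O(Z^{-1}\log J\log N)$, as required.

For the other degrees, Proposition~\ref{prop:theta} gives $\Theta(n)\ge e^{-\pi tZ}$. Since $\Theta$ is positive on all of $\ZZ$, Lemma~\ref{lemma:mean} bounds their contribution by
\[
 e^{\pi tZ}\sum_{N<n\le N^2}\frac{\Theta(n)}n\ll\exp\Bigl(-\frac{c_0J}{2\log J}\Bigr)\log N\ll\frac{\log N}J.\qedhere
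\]
\end{proof}

\subsection{Proof of the theorem and of the corollaries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We distinguish two cases.

\textsc{Case 1}: $a\in\ZZ$. Erd\H os~\cite{Erd35} proved that, for every $\epsilon>0$, the function $\varphi$ takes $O_\epsilon(x(\log x)^{-1+\epsilon})$ distinct values up to $x$. By~\eqref{eqn:kronecker} and partial summation, the sum in~\eqref{eqn:main1} is $O_\epsilon((\log N)^\epsilon)$.

\textsc{Case 2}: $a\notin\ZZ$. Put $N_k=2^{2^k}$, so that $N_{k+1}=N_k^2$. For $k$ large in terms of $a$, let $J$ be the largest integer with $e^J/\varepsilon_J\le N_k$. Then $J\asymp_a2^k$ if $a$ is algebraic, and $J\asymp_a2^{k/2}$ otherwise. Proposition~\ref{prop:range} yields
\[
 \sum_{n\in\cD(I),\ N_k<n\le N_{k+1}}\frac1n\ll_a
 \begin{cases}k^3&\text{if $a$ is algebraic},\\ 2^{k/2}k^3&\text{if $a$ is transcendental}.\end{cases}
\]
The remaining $k$ contribute $O_a(1)$. Summing over all $k$ with $2^k\le\log N/\log2$ gives~\eqref{eqn:main1} and~\eqref{eqn:main2}.
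\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
An interval of length at most $4$ lies in one of length $4$, to which Theorem~\ref{thm:main} applies. Longer intervals are covered by Theorem~\ref{thm:ennola}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:abelian}]
Let $A$ be as in the statement. It is ordinary, and we use two standard facts about simple ordinary abelian varieties; see~\cite[Chapter~7]{Wat69}. First, the Frobenius $\pi$ generates a CM field of degree $2g$. Hence $\beta=\pi+p^2/\pi$ is totally real of degree $g$, and by Weil's theorem its conjugates lie in $[-2p,2p]$. Second, the conjugates of $\pi$ in $\overline\QQ_p$ are the numbers $u$ and $p^2/u$, where $u$ runs over the eigenvalues of Frobenius on the $p$-adic Tate module $T_pA\cong\ZZ_p^g$.

By hypothesis, Frobenius acts trivially on $T_pA/pT_pA$. Thus each $(u-1)/p$ is integral, and so is $(u+p^2/u-1)/p$. It follows that $(\beta-1)/p$ is an algebraic integer of degree $g$ whose conjugates lie in $[-2-1/p,\,2-1/p]$. Now apply~\eqref{eqn:main2} with $a=-1/p$.
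\end{proof}

\section{Final remarks}

Logarithmic density enters through the factor $\log M$ in Proposition~\ref{prop:sieve}. On the range $(N,N^2]$ this factor is matched by the total weight $\sum1/n$, whereas on $(N,2N]$ it is not. Our argument therefore shows that $\cD(I)$ has lower natural density zero, but it gives no bound for the upper natural density.

We expect much more to hold, namely that Kronecker's intervals are the only critical ones containing infinitely many complete sets of conjugates.

\begin{conj}\label{conj:finite}
If $a\in\RR\setminus\ZZ$, then $\cD([a-2,a+2])$ is finite.
\end{conj}

This would complete the solution of Robinson's problem. We know of no value of $a$ for which Conjecture~\ref{conj:finite} has been proved.

\begin{thebibliography}{CDS10}

\bibitem[Ban93]{Ban93}
W.~Banaszczyk, New bounds in some transference theorems in the geometry of numbers, \emph{Math. Ann.} \textbf{296} (1993), 625--635.

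\bibitem[Bil97]{Bil97}
Yu.~Bilu, Limit distribution of small points on algebraic tori, \emph{Duke Math. J.} \textbf{89} (1997), 465--476.

\bibitem[CDS10]{CDS10}
S.~Capparelli, A.~Del Fra and C.~Sci\`o, On the span of polynomials with integer coefficients, \emph{Math. Comp.} \textbf{79} (2010), 967--981.

\bibitem[Dim19]{Dim19}
V.~Dimitrov, A proof of the Schinzel--Zassenhaus conjecture on polynomials, arXiv:1912.12545.

\bibitem[Enn75]{Enn75}
V.~Ennola, Conjugate algebraic integers in an interval, \emph{Proc. Amer. Math. Soc.} \textbf{53} (1975), 259--261.

\bibitem[Erd35]{Erd35}
P.~Erd\H os, On the normal number of prime factors of $p-1$ and some related problems concerning Euler's $\varphi$-function, \emph{Quart. J. Math.} \textbf{6} (1935), 205--213.

\bibitem[FRL06]{FRL06}
C.~Favre and J.~Rivera-Letelier, \'Equidistribution quantitative des points de petite hauteur sur la droite projective, \emph{Math. Ann.} \textbf{335} (2006), 311--361.

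\bibitem[Fek23]{Fek23}
M.~Fekete, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, \emph{Math. Z.} \textbf{17} (1923), 228--249.

\bibitem[Gel60]{Gel60}
A.~O.~Gel'fond, \emph{Transcendental and algebraic numbers}, Dover, New York, 1960.

\bibitem[Kro57]{Kro57}
L.~Kronecker, Zwei S\"atze \"uber Gleichungen mit ganzzahligen Coefficienten, \emph{J. Reine Angew. Math.} \textbf{53} (1857), 173--175.

\bibitem[MP88]{MP88}
H.~Maier and C.~Pomerance, On the number of distinct values of Euler's $\varphi$-function, \emph{Acta Arith.} \textbf{49} (1988), 263--275.

\bibitem[Pri11]{Pri11}
I.~E.~Pritsker, Distribution of algebraic numbers, \emph{J. Reine Angew. Math.} \textbf{657} (2011), 57--80.

\bibitem[Ran55]{Ran55}
R.~A.~Rankin, The closest packing of spherical caps in $n$ dimensions, \emph{Proc. Glasgow Math. Assoc.} \textbf{2} (1955), 139--144.

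\bibitem[Rob62]{Rob62}
R.~M.~Robinson, Intervals containing infinitely many sets of conjugate algebraic integers, in: \emph{Studies in mathematical analysis and related topics}, Stanford Univ. Press, 1962, 305--315.

\bibitem[Rob64]{Rob64}
R.~M.~Robinson, Algebraic equations with span less than $4$, \emph{Math. Comp.} \textbf{18} (1964), 547--559.

\bibitem[Sch18]{Sch18}
I.~Schur, \"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten, \emph{Math. Z.} \textbf{1} (1918), 377--402.

\bibitem[Smy86]{Smy86}
C.~J.~Smyth, A coloring proof of a generalisation of Fermat's little theorem, \emph{Amer. Math. Monthly} \textbf{93} (1986), 469--471.

\bibitem[Wat69]{Wat69}
W.~C.~Waterhouse, Abelian varieties over finite fields, \emph{Ann. Sci. \'Ecole Norm. Sup. (4)} \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
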